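# Characteristic Angle and Stickiness Effect: A Cubic Law for Cantori of Area-Preserving Twist Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work of Zhou, Li, Cheng and Sun indicates that the stickiness of a cantorus is governed by the angle between its stable and unstable manifolds, but leaves the quantitative relation open. We prove such a relation for twist mappings with a $C^4$ generating function. The flux through a cantorus is at least a constant times the cube of its smallest angle. It is exactly of this order when the angles on the cantorus are comparable. With no assumption on the angles, the flux through a noble cantorus is bounded above by a power of the mean angle of adjacent hyperbolic orbits. Bounds on escape times follow. Examples show that the exponent 3 and the smoothness $C^4$ are both optimal.

**Keywords:** stickiness effect, cantorus, flux, stable and unstable manifolds

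## 1 Introduction

A chaotic orbit of an area-preserving mapping can be held up for a very long time near regular structures of the phase space [1]. One source of this stickiness is the cantorus left by a broken KAM curve. MacKay, Meiss and Percival [2] identified the area crossing a cantorus per iteration with an action difference $\Delta W$. Mather [3] proved that $\Delta W$ vanishes exactly when an invariant curve is present. Scaling laws near the breakup are known from numerical work and renormalization [2, 4, 5], and the diffusion time has also been compared numerically with the largest gap [6].

Zhou, Li, Cheng and Sun [7] proposed a geometric indicator, the *characteristic angle* $\alpha$ between the stable and unstable manifolds. They computed it on minimal periodic orbits approaching a cantorus and observed that smaller angles go with slower diffusion. They noted a piecewise linear fit of the logarithm of the escape time against $\cot\alpha$, and left an explicit relation as an open problem.

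Several rigorous results come close to this question. Uniform hyperbolicity is equivalent to a spectral gap of the Hessian of the action [8], and the mean angle controls the Lyapunov exponent [9]. For orbits homoclinic to a fixed point, Slijepčević [10, Remark 4.3] stated that the action barrier is at least a constant times the cube of that spectral gap. For uniform angles the spectral gap is of order $\alpha^2$, so a bound of this type gives $\alpha^6$. Recently Wang [11] bounded the angle inside a wandering interval of an invariant curve in terms of interval lengths. Broken curves are also known to force positive entropy [12], including for measures near the cantorus [13].

Here we relate the angle directly to the flux $\Phi$. Let $\alpha_-$ and $\alpha_+$ be the infimum and supremum of the angle on a hyperbolic cantorus. Our main result is

$$c\,\alpha_-^3\le \Delta W\le\Phi\le \exp\!\big(C(\alpha_+/\alpha_-)^{3/2}\big)\,\alpha_-^3 .\tag{1}$$

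It holds for every irrational rotation number, at any distance from integrability. The constants depend only on bounds for the twist and for four derivatives of the generating function. We also prove a second upper bound that needs no control of $\alpha_+/\alpha_-$.

Section 2 defines the model and estimates the flux. Section 3 expresses the action through the angle. Section 4 proves the main results, derives the escape times and gives the examples. Section 5 concludes.

## 2 Mapping model

### 2.1 The mapping and its cantori

Fix an irrational $\omega$ and $L\ge1$. Let $S\in C^4(\mathbb R^2)$ satisfy

$$S(x+1,x'+1)=S(x,x'),\qquad S_{12}\le-1/L .$$

Assume that its partial derivatives of orders 2, 3 and 4 are bounded by $L$ on the strip $|x'-x-\omega|\le5$. The mapping $f$ of the cylinder is defined by $y=-S_1(x,x')$, $y'=S_2(x,x')$. Up to the sign of $y$, the model of [7] is the case

$$S=\tfrac12(x-x')^2+\tfrac14(x-x')^4+\frac{k}{4\pi^2}\cos2\pi x ,\tag{2}$$

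which is covered for every $k$. Throughout, $c$ and $C$ are positive constants depending only on $L$, and $\asymp$ means equality up to such constants.

For a configuration $z=(z_n)_{n\in\mathbb Z}$, write $W(z)=\sum S(z_n,z_{n+1})$ for the formal action, and put

$$W_n(z)=S_2(z_{n-1},z_n)+S_1(z_n,z_{n+1}).$$

Orbits satisfy $W_n=0$, *subsolutions* $W_n\le0$, and *supersolutions* $W_n\ge0$, for all $n$. An orbit is *minimal* if no change at finitely many sites lowers its action. We write $\vee,\wedge$ for the sitewise maximum and minimum, and use the following standard facts [12, 14, 15].

- $W_n$ is strictly decreasing in $z_{n\pm1}$. Hence maxima of subsolutions are subsolutions, and minima of supersolutions are supersolutions.
- The gradient flow $\dot z_n=-W_n$ on a finite interval of sites, with the other sites frozen, is strongly order preserving. If its initial velocity has one sign at all sites, it keeps that sign.
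- There is a strictly increasing, right-continuous $h$ with $h(\theta+1)=h(\theta)+1$ such that the recurrent minimal orbits of rotation number $\omega$ are $x^\theta_n=h(\theta+n\omega)$ and their left limits in $\theta$. They form the Aubry–Mather set $M$.

We assume that $h$ has jumps, so that $M$ is a cantorus. A jump gives two adjacent orbits $x^-<x^+$, which we call a *hole*. Its gaps have lengths $\ell_n=x^+_n-x^-_n$. Holes that differ by an index shift and an integer translation are identified. All the gaps together have length at most 1.

If $z$ differs from an orbit $x$ of $M$ by a summable sequence, put $E(z)=W(z)-W(x)$. Minimality and truncation give $E\ge0$. Applied to both sides of a hole, this gives $W(x^+)-W(x^-)=0$, so either side may serve as $x$. If $z$ and $z'$ agree with orbits of $M$ outside a finite set, then $S_{12}<0$ gives

$$E(z\vee z')+E(z\wedge z')\le E(z)+E(z').\tag{3}$$

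### 2.2 The flux through a cantorus

A *path* across a hole is a continuous, sitewise nondecreasing family $\gamma(t)$, $0\le t\le1$, from $x^-$ to $x^+$. The action barrier is

$$\Delta W=\sup_{\rm holes}\ \inf_\gamma\ \max_t E(\gamma(t)).$$

A *partial barrier* is a continuous graph $\Gamma\supset M$ over the circle whose image is again a graph. Equivalently, $\Gamma=\{y=-S_1(x,g(x))\}$, where $g$ is a lifted circle homeomorphism extending the dynamics on $M$. The area crossing $\Gamma$ in each direction per iteration is

$$\Phi(\Gamma)=\frac12\int_0^1\big|S_2(g^{-1}x,x)+S_1(x,gx)\big|\,dx .$$

The *flux* of $M$ is $\Phi=\inf_\Gamma\Phi(\Gamma)$.

The integrand vanishes on the projection of $M$, and the $g$-orbits in a hole form a path. Therefore

$$\Phi=\frac12\sum_{\rm holes}\inf_\gamma F(\gamma),\qquad F(\gamma)=\sum_n\int|W_n(\gamma)|\,d\gamma_n .\tag{4}$$

All paths may be used in (4). Indeed, $(1-\varepsilon)\gamma(t)+\varepsilon(x^-+t\ell)$ is strictly increasing at every site, so it defines $g$ on the hole. Its cost $F$ differs from $F(\gamma)$ by at most $C\varepsilon\sum\ell_n$.

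**Proposition 1.** *Let $\ell_{\max}$ be the length of the largest gap. Then*

$$\Delta W\le\Phi\le C\sum_{\rm all\ gaps}\ell^4\le C\ell_{\max}^3,\qquad \Phi\le C\,\Delta W^{3/4}.$$

*Proof.* The cost $F(\gamma)$ dominates the variation of $E$ along $\gamma$, which is at least $2\max_\gamma E$. This gives $\Delta W\le\Phi$. For the upper bounds we use gradient chains, as in Golé's ghost circles [15].

*Reduction to finitely many sites.* Fix a hole. Freeze $z_n=x_n^-$ for $|n|>N$, and let the other sites vary in the box $x_n^-\le z_n\le x_n^+$. Put

$$\tilde E=E+\varepsilon\sum_{|n|\le N}(z_n-p_n)^2,$$

with $p$ in the interior of the box. The gradient flow of $\tilde E$ points strictly into the box. By Sard's theorem we can choose $p$ so that all critical points are nondegenerate, and hence finite in number. Call the local minima *sinks* and the other critical points *saddles*. Let $\pi(z)$ be the limit of the flow from $z$.

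At a saddle $z$, the lowest eigenvalue of the Hessian is negative and has a positive eigenvector $\phi$. For small $t>0$ the flow from $z+t\phi$ increases, and the flow from $z-t\phi$ decreases. Thus no trajectory converges to a saddle from strictly above or strictly below. It follows that $z^\uparrow=\pi(z+t\phi)$ and $z^\downarrow=\pi(z-t\phi)$ are sinks, independent of small $t$. They are joined to $z$ by monotone arcs on which all partial derivatives of $\tilde E$ have one sign. The cost of such an arc, computed with $\tilde E$, is its drop in $\tilde E$.

*Chains.* Let $\gamma$ be a nondecreasing curve in the box. Then $\pi\circ\gamma$ is nondecreasing and takes finitely many values. Let $z<z'$ be consecutive values. Suppose that the value at the parameter separating them is $z$. Since basins of sinks are open, $z$ is a saddle. Trajectories from nearby parameters pass close to $z$, so $z'\le z^\uparrow$. Also $z'\ge z+t\phi$ for small $t$, so $z'=z^\uparrow$. In the other case, $z'$ is a saddle and $z=z'^\downarrow$. We obtain an alternating chain of sinks and saddles on which $\tilde E\le\max_\gamma\tilde E$.

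Apply this to the truncation of a nearly optimal path across the hole. All saddles then have $\tilde E\le\Delta W+o(1)$, where $o(1)$ can be made arbitrarily small by the choice of the path, $N$ and $\varepsilon$. The two ends of the chain are sinks, since they are reached monotonically from the extreme corners of the box.

Suppose the saddle between consecutive sinks $a<a'$ is higher than the maximum of $\tilde E$ on the straight segment from $a$ to $a'$. Then replace this link by the chain obtained from that segment. The new saddles are strictly lower, so this procedure terminates.

*The cost.* For a link of the final chain, put $d=a'-a$ and $e(t)=\tilde E(a+td)$. We have $e'(0)=e'(1)=0$ and $e''(0),e''(1)>0$. So $e'$ has a third zero in $(0,1)$, and

$$|e'|\le\max|e''''|\le C\|d\|_4^4 .$$

Since $\tilde E\ge0$, the link costs at most $C\min\{\|d\|_4^4,\ \Delta W+o(1)\}$.

The two corners have $\tilde E=o(1)$, so joining them to the chain costs $o(1)$. Moving the frozen sites up to $x^+$ also costs $o(1)$, as does replacing $\tilde E$ by $E$. The vectors $d$ of the links add up to at most $\ell$. Hence $\inf F\le C\|\ell\|_4^4$. Using $\min\{\|d\|_4^4,\Delta\}\le\Delta^{3/4}\|d\|_1$, we also get $\inf F\le C\Delta W^{3/4}\|\ell\|_1$. Summing over the holes finishes the proof. ∎

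## 3 Characteristic angle and action

### 3.1 The angle and the second variation

Along an orbit $x$, put

$$A_n=S_{22}(x_{n-1},x_n)+S_{11}(x_n,x_{n+1}),\qquad b_n=-S_{12}(x_n,x_{n+1}),$$

$$Q(u)=\sum_n\big(A_nu_n^2-2b_nu_nu_{n+1}\big).$$

Call the orbit *locally minimizing* if $Q(u)\ge0$ for all finitely supported $u$. We consider only orbits in the strip of Section 2.1.

On such an orbit the Jacobi equation $A_n\xi_n=b_n\xi_{n+1}+b_{n-1}\xi_{n-1}$ has positive solutions $\xi^s$ and $\xi^u$. They are the limits of the solutions with $\xi_0=1$ that vanish at $N$ and at $-N$, respectively [16, 9]. These are the fields computed in [7]. They define the Green directions, which are the stable and unstable directions in the hyperbolic case. For either field the slope is

$$m_n=-S_{11}(x_n,x_{n+1})+b_n\frac{\xi_{n+1}}{\xi_n}=S_{22}(x_{n-1},x_n)-b_{n-1}\frac{\xi_{n-1}}{\xi_n}\in[-L,L].$$

The characteristic angle is $\alpha_n=\arctan m^u_n-\arctan m^s_n\ge0$. With $\sigma_n=m^u_n-m^s_n$, we have

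$$\alpha_n\le\sigma_n\le(1+L^2)\alpha_n .$$

Set $\alpha_-=\inf_M\alpha$ and $\alpha_+=\sup_M\alpha$.

The angle is a decreasing limit of continuous functions [9], so it is upper semicontinuous. Consequently, a lower bound valid at all points of a sequence of minimal periodic orbits with rotation numbers tending to $\omega$ is also a lower bound for $\alpha_-$.

**Lemma 1.** *Suppose $\sigma_n>0$ along the orbit, and put $w_n=\sigma_n^{1/2}u_n$. For finitely supported $u$,*

$$Q(u)\asymp\sum_n\big[\sigma_n^{-1}(w_{n+1}-w_n)^2+\sigma_nw_n^2\big].\tag{5}$$

*If $\inf\sigma_n>0$, this extends by continuity to summable $u$.*

*Proof.* Put $\xi_n=(\xi^s_n\xi^u_n)^{1/2}$, and define $\lambda_n$ by

$$\xi^u_{n+1}/\xi^u_n=e^{\lambda_n}\xi_{n+1}/\xi_n,\qquad \xi^s_{n+1}/\xi^s_n=e^{-\lambda_n}\xi_{n+1}/\xi_n .$$

The Wronskian $\sigma_n\xi_n^2$ is constant, and we normalize it to 1. With $\beta_n=b_n\xi_n\xi_{n+1}$, this reads $2\beta_n\sinh\lambda_n=1$. Averaging the two Jacobi equations, each divided by its field at $n$, gives

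$$A_n\xi_n^2=\beta_n\cosh\lambda_n+\beta_{n-1}\cosh\lambda_{n-1}.$$

Since $u=\xi w$, we obtain

$$Q(u)=\sum_n\beta_n\big[(w_{n+1}-w_n)^2+(\cosh\lambda_n-1)(w_n^2+w_{n+1}^2)\big].$$

Consecutive terms of a positive Jacobi field have ratio at most $2L^2$ in either order. Hence $\beta_n\asymp\sigma_n^{-1}$. As $\sigma_n\le2L$, it follows that

$$\lambda_n\asymp\sigma_n\tag{6}$$

and $\beta_n(\cosh\lambda_n-1)\asymp\sigma_n$. ∎

### 3.2 The action near a minimal orbit

A direct bound on the cubic Taylor term would be too crude for (1). Minimality controls this term instead, by the idea behind Glaeser's inequality for nonnegative functions [17].

**Lemma 2.** *If $x$ is an orbit of $M$ and $u$ is summable with $\|u\|_\infty\le1$, then*

$$\tfrac14Q(u)-C\|u\|_4^4\le E(x+u)\le\tfrac34Q(u)+C\|u\|_4^4 .\tag{7}$$

*Proof.* For $\|u\|_\infty\le2$, Taylor's formula gives $E(x+u)=\frac12Q(u)+P(u)+R(u)$. Here $P$ is a cubic form and $|R(u)|\le C_0\|u\|_4^4$. For $\|u\|_\infty\le1$, the two inequalities $E(x\pm2u)\ge0$ give

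$$8|P(u)|\le2Q(u)+16C_0\|u\|_4^4 .$$

Substituting this bound proves (7). ∎

## 4 Stickiness effect in terms of the angle

### 4.1 A lower bound on the flux

Assume $\alpha_->0$, and define

$$\Theta=\sup\sum_{n\in I}\alpha_n^{-2}.$$

The supremum runs over orbits of $M$ and time intervals $I$ with $\sum_I\alpha_n\le5$. Clearly $\Theta\le5\alpha_-^{-3}$.

**Theorem 1.** *Every cantorus with $\alpha_->0$ satisfies*

$$\Phi\ge\Delta W\ge c/\Theta\ge\tfrac{c}{5}\,\alpha_-^3 .$$

*Proof.* Work along the orbit $x^-$ of a hole. Since $\alpha_-\le\alpha_n<\pi$, we can partition $\mathbb Z$ into intervals $I$ with $1\le\sum_I\alpha_n\le5$. Then $\sum_I\sigma_n\asymp1$.

Let $Q_I$ be the part of the sum in (5) with $n\in I$. The second term of that sum gives $\min_Iw_n^2\le CQ_I$. By the Cauchy–Schwarz inequality, the first term bounds the squared oscillation of $w$ on $I$ by $CQ_I$. Thus $\max_Iw_n^2\le CQ_I$, and

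$$\|u\|_4^4=\sum_n\sigma_n^{-2}w_n^4\le C\Theta\sum_IQ_I^2\le C\Theta\,Q(u)^2 .$$

Lemma 2 now gives

$$E(x^-+u)\ge\tfrac14Q(u)-C_1\Theta\,Q(u)^2\qquad(0\le u\le\ell).$$

At $u=\ell$ we have $E=0$ and $Q>0$, so $Q(\ell)\ge1/(4C_1\Theta)$. Every path across the hole therefore contains a point with $Q=1/(8C_1\Theta)$. At that point $E\ge1/(64C_1\Theta)$. ∎

### 4.2 A matching upper bound

**Theorem 2.** *Suppose $\alpha_->0$, and let $K=\alpha_+/\alpha_-$. Then*

$$\ell_{\max}\le e^{CK^{3/2}}\alpha_-,\qquad \Phi\le e^{CK^{3/2}}\alpha_-^3 .$$

*Proof.* We show that a gap much longer than $\alpha_-$ shrinks so slowly that its iterates cannot fit in the circle.

Take the hole containing the largest gap, and work along $x^-$. Put $s=\alpha_-$ and $\kappa_n=(\sigma_n/s)^{1/2}$, so that $1\le\kappa_n\le C\sqrt K$. For finitely supported $\zeta$, Lemma 1 gives

$$\frac cK\sum(\zeta_{n+1}-\zeta_n)^2\le Q(\zeta/\kappa)\le C\sum\big[(\zeta_{n+1}-\zeta_n)^2+Ks^2\zeta_n^2\big].\tag{8}$$

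Let $\sqrt K\,s\le\rho\le\ell_{\max}$, and let $m$ be the last index with $\kappa_m\ell_m\ge\rho$. Take the tent function $\zeta_n=\rho(1-\rho|n-m|)_+$. By (7) and (8),

$$E(x^-+\zeta/\kappa)\le C\rho^3 .$$

By (3), taking the minimum with $x^+$ does not increase $E$. This minimum is $x^-+\zeta'/\kappa$, where $\zeta'=\zeta\wedge\kappa\ell$. Since $\|\zeta'\|_4^4\le C\rho^3$, the left inequalities in (7) and (8) give

$$\sum(\zeta'_{n+1}-\zeta'_n)^2\le CK\rho^3 .$$

Now $\zeta'_m=\rho$, so $|\zeta_n'-\rho|^2\le CK\rho^3|n-m|$. Hence, for a constant $c_1\le1$,

$$\rho/2\le\kappa_n\ell_n<\rho\qquad\text{for }m<n\le m+c_1/(K\rho).\tag{9}$$

If also $\rho\le c_1/K$, there are at least $c_1/(2K\rho)$ such indices. Their gaps have total length at least $cK^{-3/2}$.

Apply this with $\rho=2^{-j}c_1\ell_{\max}/K$, $j=0,1,\dots$, as long as $\rho\ge\sqrt K\,s$. By (9), different values of $j$ involve different gaps. Since $\sum\ell_n\le1$, at most $CK^{3/2}$ values of $j$ can occur. This proves the bound on $\ell_{\max}$, and Proposition 1 gives the bound on $\Phi$. ∎

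Theorems 1 and 2 together prove (1).

### 4.3 Cantori with arbitrary angles

The smallest or the mean angle on $M$ cannot by itself bound the flux from above. Wang [11] constructed a smooth mapping whose cantorus lies on an invariant curve, and then destroyed the curve by a perturbation inside a gap. The Lyapunov exponents on that cantorus vanish [18], so $\alpha=0$ almost everywhere on it [9], although $\Delta W>0$.

An unconditional bound does hold if the adjacent hyperbolic orbits are included. It is a quantitative form of the results in [12, 13].

**Theorem 3.** *There is $C_2=C_2(L)$ with the following property. Let $q$ be the denominator of a continued fraction convergent of $\omega$, and suppose $\Delta W>C_2q^{-12/5}$. Then there is an ergodic invariant probability measure $\mu$ such that:*

1. *its support consists of locally minimizing orbits, each lying between $x^{\theta-1/(4q)}$ and $x^{\theta+1/(4q)}$ for some $\theta$;*
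2. *its entropy and its positive Lyapunov exponent are at least $1/(8q)$;*
3. *its mean angle $\bar\alpha=\int\alpha\,d\mu$ is at least $c/q$.*

*In particular, suppose that $\Delta W>0$ and that the partial quotients of $\omega$ are bounded by $B$, as they are for a noble number. Then some such $\mu$ satisfies*

$$\Delta W\le C(B\bar\alpha)^{12/5},\qquad\Phi\le C(B\bar\alpha)^{9/5}.\tag{10}$$

We first estimate the action needed to switch between two orbits.

**Lemma 3.** *Let $x<x'$ be orbits of $M$, let $d=x'-x$, and let $T\ge1$ be an integer. Suppose that the sum of $d_n$ over any $T+1$ consecutive sites is at most 1. For each finite interval $J$ there is $\chi:\mathbb Z\to[0,1]$, equal to 1 on $J$ and to 0 at distance at least $T$ from $J$, such that*

$$E(x+\chi d)+E(x'-\chi d)\le\varepsilon_T:=CT^{-12/5}.$$

*Proof.* Put $m=\lceil T^{2/5}\rceil$. On each side of $J$, within distance $T$, the pigeonhole principle gives a block of $m+1$ consecutive sites on which $d_*:=\sum d_n\le4m/T$. We let $\chi$ pass between 0 and 1 on these two blocks only. Outside them, the two configurations are $x$ and $x'$ in some order, so only bonds inside the blocks contribute.

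Let $\bar x=(x+x')/2$ and $t=2\chi-1$. The two configurations are $\bar x\pm td/2$, and $x',x$ are $\bar x\pm d/2$. On expanding about $\bar x$, all odd terms cancel. With $A_n,b_n$ evaluated at $\bar x$, one block contributes

$$\frac14\sum\big[A_nd_n^2(t_n^2-1)-2b_nd_nd_{n+1}(t_nt_{n+1}-1)\big]+O(d_*^4).$$

We have $t_n^2=1$ at the ends of the block. At its interior sites, $W_n(x')-W_n(x)=0$ gives

$$A_nd_n=b_nd_{n+1}+b_{n-1}d_{n-1}+O(d_{n-1}^3+d_n^3+d_{n+1}^3).$$

The contribution therefore equals

$$\sum b_nd_nd_{n+1}(\chi_{n+1}-\chi_n)^2+O(d_*^4).$$

Choose the increments of $\chi$ proportional to $1/(d_nd_{n+1})$. Since $\sum(d_nd_{n+1})^{1/2}\le d_*$, convexity gives $\sum1/(d_nd_{n+1})\ge m^3/d_*^2$. The contribution is thus at most $C(d_*^2/m^3+d_*^4)\le CT^{-12/5}$. ∎

*Proof of Theorem 3.* Put $T=\lfloor q/7\rfloor$ and $\delta=1/(4q)$. Proposition 1 gives $\Delta W\le C$. So for large $C_2$ the hypothesis implies $T\ge1$ and $\Delta W>6\varepsilon_T$. Choose a hole across which every path has $\max E>6\varepsilon_T$, and take its phase to be $\theta=0$.

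For $0<n<q$ we have $\operatorname{dist}(n\omega,\mathbb Z)>2\delta$. The arcs $n\omega+[-\delta,\delta]$ for $q$ consecutive values of $n$ are therefore disjoint modulo 1. Hence Lemma 3 applies to any two orbits of $M$ between $x^{-\delta}$ and $x^\delta$.

*Step 1: a subsolution and a supersolution.* Fix a centre $i\in\mathbb Z$ and put $J_j=[i-jT,i+jT]$. Let $v$ and $w$ minimize $E$ under the constraints

$$x^{-\delta}\le v\le x^+,\qquad v=x^+\text{ on }J_1,\qquad v=x^{-\delta}\text{ off }J_2,$$

$$x^-\le w\le x^{\delta},\qquad w=x^-\text{ on }J_2,\qquad w=x^{\delta}\text{ off }J_3 .$$

By Lemma 3, $E(v),E(w)\le\varepsilon_T$.

On $J_2$ we have $W_n(v)\ge0$. This follows by comparison with $x^+$ where $v_n=x_n^+$, and by minimality elsewhere. The gradient flow $v(t)$ on $J_2$ therefore decreases to a limit $v^\infty\ge x^{-\delta}$. This limit is stationary on $J_2$ and equals $x^{-\delta}$ elsewhere, so it is a subsolution. In the same way, the flow $w(t)$ on $J_3$ increases to a supersolution $w^\infty\le x^\delta$. Along both flows $E\le\varepsilon_T$.

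*Step 2: for some centre, $v^\infty\le w^\infty$ fails.* Suppose it holds for every $i$. First follow $x^-\vee(v^\infty\wedge w(t))$ as $t$ goes from 0 to $\infty$. This curve starts at $x^-$ and ends at $x^-\vee v^\infty$. Then follow $x^-\vee v(t)$ as $t$ goes from $\infty$ to 0. The combined curve $\gamma^i$ is nondecreasing, stays between $x^-$ and $x^+$, and ends equal to $x^+$ on $J_1$. By (3), $E\le2\varepsilon_T$ on it.

For $j\ge0$, Lemma 3 gives a configuration $z^j$ between $x^-$ and $x^+$ with $E(z^j)\le\varepsilon_T$. It equals $x^+$ for $|n|\le jT$ and $x^-$ for $|n|\ge(j+1)T$. Put $z^{-1}=x^-$. For $j\ge-1$ and $i=(j+1)T$, the curve

$$z^{j+1}\wedge\big(z^j\vee\gamma^{i}\vee\gamma^{-i}\big)$$

increases from $z^j$ to $z^{j+1}$, and has $E\le6\varepsilon_T$ by (3). Since $z^j\to x^+$, these curves concatenate to a path across the hole. This contradicts the choice of the hole.

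After shifting the index and the phase, we may thus assume that $i=0$ and that $\eta:=v^\infty_{n_0}-w^\infty_{n_0}>0$ for some $n_0$.

*Step 3: independent choices.* We use Angenent's method of ordered sub- and supersolutions [12]. Let $\mathcal R$ be the set of integers $r$ with $|r\omega-p_r|<\delta/2$ for some integer $p_r$. It has density $\delta$, and its elements are at least $q$ apart. Put $(\tau_rz)_n=z_{n-r}+p_r$. Then

$$\tau_rx^{-\delta}<x^{-\delta/2}<\tau_rx^-<\tau_rx^+<x^{\delta/2}<\tau_rx^{\delta}.\tag{11}$$

For each $\mathcal A\subset\mathcal R$, define a subsolution and a supersolution by

$$\underline z=x^{-\delta/2}\vee\bigvee_{r\in\mathcal A}\tau_rv^\infty,\qquad \overline z=x^{\delta/2}\wedge\bigwedge_{r\in\mathcal R\setminus\mathcal A}\tau_rw^\infty .$$

By (11), the term with index $r$ matters only on $[r-3T,r+3T]$. These windows are disjoint, so $\underline z<\overline z$ at every site.

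Minimize the action on $[-N,N]$ between $\underline z$ and $\overline z$, with end values strictly between them. Suppose the minimizer $z$ touches $\underline z$ at a site $n$. Then $0\le W_n(z)\le W_n(\underline z)\le0$, which forces contact at $n\pm1$. Contact then spreads to the ends, which is impossible. The same holds for $\overline z$. So $z$ is an orbit segment with nonnegative Hessian. A subsequential limit as $N\to\infty$ gives a locally minimizing orbit $z^{\mathcal A}$ between $\underline z$ and $\overline z$.

*Step 4: entropy and angle.* If $r\in\mathcal A\setminus\mathcal A'$, then

$$\eta\le z^{\mathcal A}_{r+n_0}-z^{\mathcal A'}_{r+n_0}\le x^\delta_{n_0}-x^{-\delta}_{n_0}<1 .$$

The two orbits are thus a fixed distance apart on the cylinder at time $r+n_0$. Let $X$ be the closure of the union of all the orbits $z^{\mathcal A}$. It is compact and invariant, its orbits have property 1, and its topological entropy is at least $\delta\log2$.

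The variational principle gives an ergodic $\mu$ on $X$ with entropy at least $\delta/2=1/(8q)$. By Ruelle's inequality [19], the upper Lyapunov exponent $\lambda(\mu)$ is at least the entropy. The Green directions are then the Oseledets directions almost everywhere [9]. The definition of $\lambda_n$ and (6) give $\lambda(\mu)=\int\lambda_0\,d\mu\le C\bar\alpha$. This proves properties 2 and 3.

Finally, take the first convergent that satisfies the hypothesis. The preceding denominator is at least $q/(B+1)$ and violates it. So $\Delta W\le C(B/q)^{12/5}\le C(B\bar\alpha)^{12/5}$. Proposition 1 completes (10). ∎

### 4.4 Escape times

Let $\Gamma$ be a partial barrier with $\Phi(\Gamma)>0$. Let $D$ be the region between $\Gamma$ and an invariant curve above it. For the model (2), invariant curves exist at large $|y|$ [20]. We use two measures of stickiness.

- The first is $t_{1/10}$, modelled on [7]. It is the time by which 90 percent of a uniform ensemble in a set $U\subset D$ has crossed $\Gamma$.
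- The second is the mean time $\langle t\rangle$ for which an orbit entering $D$ through $\Gamma$ stays in $D$.

At most an area $\Phi(\Gamma)$ leaves $D$ at each step. The entering set $D\setminus f(D)$ also has area $\Phi(\Gamma)$. Its successive images, each point being followed until it exits, are disjoint and fill a set $D_{\rm acc}\subset D$. Hence, as in [2, 21],

$$t_{1/10}\ge\frac{0.9\,|U|}{\Phi(\Gamma)},\qquad\langle t\rangle=\frac{|D_{\rm acc}|}{\Phi(\Gamma)} .$$

Theorems 1–3 now give the following bounds.

**Corollary.** *If $\alpha_->0$, then every partial barrier satisfies*

$$\langle t\rangle\le C\,|D_{\rm acc}|\,\alpha_-^{-3}.$$

*If in addition $\Phi(\Gamma)\le2\Phi$, then*

$$\langle t\rangle\ge e^{-CK^{3/2}}|D_{\rm acc}|\,\alpha_-^{-3},\qquad t_{1/10}\ge e^{-CK^{3/2}}|U|\,\alpha_-^{-3}.$$

*In the setting of (10), with no assumption on the angles of $M$, a barrier with $\Phi(\Gamma)\le2\Phi$ satisfies $t_{1/10}\ge c\,|U|\,(B\bar\alpha)^{-9/5}$.*

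In particular, the mean residence time in a region of bounded area cannot grow exponentially with $\cot\alpha_-$.

### 4.5 Optimality of the exponent and of the smoothness

**Theorem 4.** *Let $\omega$ be irrational, and let $N,\nu\ge1$ be integers. There is a periodic $V\in C^\infty$ such that, for $S=\frac12(x'-x)^2+V(x)$, the set $M$ is a uniformly hyperbolic cantorus with constant angle $\alpha\asymp1/N$. The angle depends only on $N$, and, with absolute constants,*

$$\Phi\asymp\frac{\alpha^3}{\nu},\qquad\Delta W\asymp\frac{\alpha^3}{\nu^2},\qquad\|V\|_{C^r}\le C\nu^{r-2}\alpha^{4-r}\quad(2\le r\le4).$$

For $\nu=1$ the family is bounded in $C^4$, with $K=1$ and $\alpha\to0$. So neither exponent in (1) can be improved. For $\nu=1+\lfloor\log N\rfloor$ the potentials tend to 0 in every $C^r$ with $r<4$, while $\Phi/\alpha^3\to0$. So the $C^4$ bound in (1) cannot be replaced by a $C^r$ bound with $r<4$.

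*Proof.* We smooth a piecewise parabolic potential of the kind used by Aubry [22]. First take $\nu=1$.

*The orbits.* Put $s=1/N$ and $(Hu)_n=(2+s^2)u_n-u_{n-1}-u_{n+1}$. The inverse $G=H^{-1}$ has positive entries

$$G_{nm}=\frac{e^{-\lambda|n-m|}}{s\sqrt{4+s^2}},\qquad 2\sinh(\lambda/2)=s .$$

Let $\mathbf 1$ be the indicator of $[1,N]$, and set $\ell=s^3G\mathbf 1$. Then $\sum\ell_n=1$, and $\ell_n>s/7$ for $1\le n\le N$.

Let $h$ be a pure jump function with jump $\ell_n$ at each point of $n\omega+\mathbb Z$. Since $\ell_{N+1-n}=\ell_n$, we can normalize $h$ to be odd about $\theta_*=(N+1)\omega/2$ at its continuity points. Let $\mathcal P$ be the set of midpoints of the gaps with $1\le n\le N$, including their integer translates. Then $\mathcal P=-\mathcal P$, and

$$V_0''=s^2-s^3\sum_{p\in\mathcal P}\delta_p$$

defines an even periodic function $V_0$ of mean zero. Consider

$$V_0'(h(\theta))+2h(\theta)-h(\theta+\omega)-h(\theta-\omega).$$

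This is a pure jump function, and its jump at $n\omega$ is $(H\ell)_n-s^3\mathbf 1_n=0$. It is therefore constant. Being odd about $\theta_*$, it vanishes. So the configurations $x^\theta$ and their left limits are orbits for $V_0$.

*Smoothing.* Take a smooth $\psi\ge0$ that equals 1 near 0 and is supported in $(-1/14,1/14)$. Put

$$V(x)=V_0(x)+\frac{s^3}2\sum_{p\in\mathcal P}|x-p|\,\psi\Big(\frac{x-p}s\Big).$$

The added terms cancel the corners of $V_0$. So $V$ is smooth, and $|V^{(j)}|\le Cs^{4-j}$ for $j=2,3,4$. Also $V\ge V_0$, with equality near the orbits just constructed.

*Minimality.* Let $0\le u\le\ell$, and let $\chi$ be the indicator of $\{n\in[1,N]:u_n>\ell_n/2\}$. Completing the square gives

$$W(x^-+u)-W(x^-)\ge\tfrac12\langle Hu,u\rangle-s^3\langle\chi,u-\ell/2\rangle\ge\tfrac12s^6\langle\chi,G(\mathbf 1-\chi)\rangle\ge0 ,$$

with equality at $u=\ell$. Thus both sides of the hole minimize the action within it.

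Now let $z$ differ from an orbit $x$ of the family on a finite set $I$. The inequality behind (3) reduces the problem to the cases $z\ge x$ and $z\le x$, which are treated alike. In the first case, choose orbits $x=x^{(0)}<\dots<x^{(m)}$ of the family with $x^{(m)}\ge z$. Repeated use of the same inequality gives

$$W(z)-W(x)\ge\sum_{j<m}\Big[W\big((z\vee x^{(j)})\wedge x^{(j+1)}\big)-W(x^{(j)})\Big].$$

Keeping $x^{(m)}$ fixed, arrange that each consecutive pair either bounds a hole or has difference $d^{(j)}\le\varepsilon$ on $I$. Terms of the first kind are nonnegative. Terms of the second kind are at least $-C\sum_I(d_n^{(j)})^2$, so their total is at least $-C\varepsilon\sum_I(x^{(m)}_n-x_n)$. Letting $\varepsilon\to0$ proves minimality. The family is recurrent, so it is $M$.

*Angle and flux.* On $M$ we have $V''=s^2$. The Jacobi fields are $e^{\pm\lambda n}$, and the slopes are $m^u=1-e^{-\lambda}$ and $m^s=1-e^{\lambda}$. So $M$ is uniformly hyperbolic with constant angle $\alpha\asymp s$. Theorems 1 and 2 give $\Phi\asymp\Delta W\asymp\alpha^3$.

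For general $\nu$, construct $V$ for the rotation number $\nu\omega$, and replace it by $\nu^{-2}V(\nu x)$. Configurations are divided by $\nu$ and actions by $\nu^2$, while slopes are unchanged. The function $h(\theta)$ is replaced by $h(\nu\theta)/\nu$, which has $\nu$ holes for the rotation number $\omega$. The estimates follow from the definition of $\Delta W$ and from (4), with interpolation for noninteger $r$. ∎

## 5 Conclusions

We have made the link between the characteristic angle and stickiness, observed in [7], quantitative for a class of mappings that includes the model studied there.

- The flux through a hyperbolic cantorus is at least $c\alpha_-^3$, and the mean residence time behind it is at most of order $\alpha_-^{-3}$.
- When the angles on the cantorus are comparable, they determine the flux up to a constant factor: $\Phi\asymp\alpha^3$. The exponent and the $C^4$ smoothness are optimal.
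- For noble cantori, and more generally for bounded partial quotients, small angles on the adjacent hyperbolic orbits force slow diffusion with no further assumption.

We do not claim that $\alpha_+/\alpha_-$ stays bounded as $k$ approaches its critical value in (2). Theorems 1 and 3 apply there regardless. Whether the exponents in (10) are optimal remains open, as does an upper bound on $t_{1/10}$ for a prescribed ensemble, which may also be trapped by islands away from the cantorus.
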